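# A short proof of short-time existence for the planar network flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmanen, Neves and Schulze proved that every non-regular planar network of bounded curvature is the initial value of a curvature flow of regular networks. We give a short proof of their theorem. It is a single continuity argument, closed by the maximum principle with the barrier $(|X|^2+4t)^{3/2}$.

## 1. Introduction

A *network* is a finite union of embedded plane curves, its *edges*, which meet only at their ends, in a finite set $S$ of vertices. The edges are smooth away from $S$. At each vertex at least two ends meet, with pairwise distinct unit tangents. Each unbounded end has bounded curvature and is asymptotic to a half-line.

A network is *regular* if every vertex is a *junction* of three ends at angles of $120^\circ$. A *flow* is a family of regular networks, smooth up to the junctions, whose normal velocity is the curvature $k$. Write $X$ for the position and $\nu$ for the unit normal. An *expander* is a regular network $\Sigma$ with $k=X\cdot\nu$; equivalently, $\sqrt{2t}\,\Sigma$ is a flow. Its *directions* are the limits of $X/|X|$ along its unbounded ends.

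**Theorem 1.** *Let $\gamma_0$ be a connected network with bounded curvature and vertex set $S$. There are $T,C>0$ and a flow $(\gamma_t)_{0<t<T}$ of connected, embedded, regular networks such that:*

1. *$|k|\le C/\sqrt t$ on $\gamma_t$, and every edge of $\gamma_t$ has length at least $\sqrt t/C$;*
2. *as $t\searrow0$, $\gamma_t\to\gamma_0$ as varifolds and in $C^\infty_{\rm loc}(\mathbb R^2\setminus S)$.*

*Moreover, for each $p\in S$ one may prescribe any connected expander $\Sigma_p$ with one end for each direction in which $\gamma_0$ leaves $p$. The flow can then be chosen so that*

3. *$(\gamma_t-p)/\sqrt{2t}\to\Sigma_p$ smoothly on compact sets.*

Statements 1 and 2 are Theorem 1.1 of Ilmanen, Neves and Schulze [INS]. As in their Definition 2.1, every point of $S$ counts as a non-regular multiple point, even if its angles happen to be $120^\circ$. At such a point $C^2$ convergence is in general impossible, by (3) below.

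### Previous proofs

I know of two proofs, each about fifty journal pages long.

The proof in [INS] glues small tree-like expanders into $\gamma_0$ and shows that the resulting flows exist for a uniform time. For this it develops a weighted monotonicity formula, a uniqueness theorem for expanders in a topological class, and a pseudolocality theorem. It also develops a local regularity theorem for networks, which rests on a classification of shrinking networks of low density.

Lira, Mazzeo, Pluda and Sáez [LMPS] blow up the domain and the range, construct a solution that is accurate to infinite order at $t=0$, and solve away the error. They allow arbitrary expanders, and they obtain finer asymptotics and a uniqueness statement, which we do not reprove.

### What is new

The contribution of this paper is the proof, which needs none of that machinery. We keep the gluing from [INS]. We also keep their caloric function $\alpha$ with $\alpha_s=2tk-X\cdot\nu$, which goes back to Neves [N].

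The new step is to estimate $\alpha$ pointwise and *with a rate*. The maximum principle gives
$$|\alpha|\le C(|X|^2+4t)^{3/2}.$$
After rescaling by $\sqrt{2t}$, the derivative of $\alpha$ is the normal velocity of the network. By interpolation this velocity is $O(t^{1/4})$, which is integrable in the rescaled time $\frac12\log t$. So the rescaled network cannot move away from the expander at which it started. This replaces the monotonicity, uniqueness and density arguments, and it works equally well for expanders with loops.

Pseudolocality is avoided by adding artificial vertices until every edge is a graph of small slope.

For single curves, the maximum principle was applied to the same combination of swept area and angle by Sobnack and Topping [ST1, ST2], to prove Harnack inequalities.

### Quoted results

We use two earlier results on networks. Both are also inputs to [INS].

**Theorem A** (Mazzeo–Sáez [MS, Main Theorem and Corollary 2.1]; for $n=3$, Schnürer–Schulze [SS]). *For any $n\ge2$ distinct unit vectors there is a connected expander with exactly $n$ unbounded ends, having these directions.*

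**Theorem B** (regular initial data; [BR], [MNT, §3], and [MNPS, §§3–5] for general topology). *Let $\Gamma$ be a smooth, compact, connected, regular network in a closed disc, possibly with end points on the boundary circle. Suppose that near each junction and end point $\Gamma$ agrees with a time slice of a smooth flow with fixed end points, so that the compatibility conditions of all orders hold. Then $\Gamma$ has a smooth flow with fixed end points on a maximal interval $[t_0,t_{\max})$. If $t_{\max}<\infty$, then on this interval either the curvature is unbounded or the edge lengths are not bounded away from zero.*

Without junctions, Theorem B is the classical statement for one curve.

We also use the local estimates for the heat equation [LSU, Ch. IV]. Let $g_t-g_{ss}=f$ on a rectangle $[0,a]\times[-a',0]$, with $g=0$ or $g_s=0$ on $s=0$. On any strictly smaller rectangle of the same form, in parabolic Hölder norms,

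- $\|g_s\|_{C^{1/2}}$ is bounded in terms of $\sup|f|+\sup|g|$;
- $\|g\|_{C^{j+5/2}}$ is bounded in terms of $\|f\|_{C^{j+1/2}}+\sup|g|$, for $j\ge0$.

Finally, on intervals of length bounded below we have, in sup norms,
$$\|f'\|\le C\big(\|f\|+\|f\|^{1/2}\|f''\|^{1/2}\big).\tag{1}$$

## 2. Two lemmas

On an oriented edge let $s$ be arclength, $\tau=(\cos\theta,\sin\theta)$ the tangent, $\nu=(-\sin\theta,\cos\theta)$, and $k=\theta_s$. A parametrized flow has $X_t=k\nu+\lambda\tau$ for some function $\lambda$. Put $D_t=\partial_t-\lambda\partial_s$ and $\Box=D_t-\partial_s^2$. The standard evolution equations are
$$\partial_t(ds)=(\lambda_s-k^2)\,ds,\qquad \Box\theta=0,\qquad \Box k=k^3,\qquad \Box|X|^2=-2.\tag{2}$$

At a junction with velocity $V$, orient the three edges outward. Then $\sum\nu_i=0$ and $k_i=V\cdot\nu_i$, so
$$\sum k_i=0,\qquad V=\tfrac23\sum k_i\nu_i.\tag{3}$$
At a fixed end point, $k=0$. Until the last part of §5 we treat flows as parametrized objects and do not use embeddedness.

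**Lemma 2 (maximum principle).** *Consider a compact piece of a flow for $t_0\le t\le t_1$, cut out by finitely many smoothly moving interior points of edges. Let $f$ be continuous on it and smooth on each edge, with $\Box f\le0$. Suppose that the outward derivatives $f_s$ sum to zero at each junction and vanish at each fixed end point. Then $f$ attains its maximum at time $t_0$ or at a cut point.*

*Proof.* Suppose that $f-\varepsilon t$, with $\varepsilon>0$, attains its maximum elsewhere. At that point the outward derivatives are nonpositive and sum to zero, so they all vanish. Hence $f_{ss}\le0$ along each edge there, and $D_tf=f_t\ge\varepsilon$. This contradicts $\Box f\le0$. Now let $\varepsilon\to0$. ∎

**Lemma 3 (smoothing).** *Suppose that in $B_r(X_0)\times[t_0-r^2,t_0]$ a flow has $|k|\le1/r$, no end points, and no whole edge of length less than $r$. If it passes through $(X_0,t_0)$, then $|\partial_s^jk|\le C_jr^{-1-j}$ there for all $j$, with absolute constants $C_j$.*

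*Proof.* Scale so that $r=1$, and let $\delta=1/100$. If at time $t_0$ the point is within arclength $\delta$ of a junction, let $q(t)$ be that junction and put $a=2\delta$. Otherwise let $q(t)$ be the trajectory through the point with velocity $k\nu$, and put $a=\delta/2$.

By (2) and (3), $q$ has speed at most $2$. In the second case its arclength distance to a nearby junction changes at rate at most $3$. So for $t_0-\delta^2\le t\le t_0$ the two or three curves of length $a$ issuing from $q(t)$ stay in the ball and contain no further junction.

Parametrize these curves by arclength from $q(t)$. By (2),
$$(\partial_t-\partial_s^2)\theta_i=f_i:=k_i\Big(\lambda_i(0,t)+\int_0^sk_i^2\Big).$$
Here $\lambda_i(0,t)$ is zero or, by (3), a fixed linear combination of the $k_j(0,t)$. So the $f_i$ are bounded.

Subtract constants so that $\theta_i(0,t_0)=0$. The $\theta_i$ are then bounded, because $\partial_s\theta_i=k_i$ and $\frac{d}{dt}\int_0^a\theta_i=[k_i]_0^a+\int_0^af_i$ are bounded.

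At $s=0$ the differences $\theta_i-\theta_j$ vanish, and the sum $\sum\theta_i$ has zero $s$-derivative. Apply the heat estimates to these differences and this sum, on successively smaller rectangles. The first estimate bounds the $k_i$ in $C^{1/2}$. If the $k_i$ are bounded in $C^{j+1/2}$, then so are the $f_i$, and the second estimate bounds the $k_i$ in $C^{j+3/2}$. Induction finishes the proof. ∎

## 3. Approximate initial data

Fix the expanders $\Sigma_p$, which exist by Theorem A. We call the edges of $\gamma_0$ *branches*.

**Subdivision.** Along an unbounded end the slope over the asymptote tends to zero, by (1) and the curvature bound. So we can add finitely many points to $S$ and arrange the following. In suitable Cartesian coordinates, each branch $b$ is the graph of a function $u_0$ over a compact interval or half-line $I_b$, with
$$|u_0'|\le\tfrac14,\qquad |u_0''|\le C,\qquad u_0\to0\text{ at infinity if } b \text{ is unbounded}.$$
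At an added vertex $p$, let $\Sigma_p$ be the line through $0$ parallel to the tangent of $\gamma_0$. Fix $\ell>0$ smaller than half the length of every $I_b$.

When we work near an end $p$ of $b$, we translate the coordinates of $b$, and rotate them by $\pi$ if necessary, so that $p=0$ and $b\subset\{x\ge0\}$. We then put $m=u_0'(0)$.

**The ends of the expanders.** Differentiating $k=X\cdot\nu$ gives $k_s=-k\,X\cdot\tau$. So $ke^{|X|^2/2}$ is constant on each edge of $\Sigma_p$, and
$$|k|=|X\cdot\nu|\le Ce^{-|X|^2/2}.$$
In particular the tangent becomes radial at infinity. The end of $\Sigma_p$ corresponding to $b$ is therefore eventually the graph of a function $v$ with $v'\to m$ and $|v''|+|v-xv'|\le Ce^{-x^2/2}$. Integrating $v''$ from infinity, we get
$$|v-mx|+|v'-m|+|v''|\le Ce^{-x^2/4}.\tag{4}$$

Fix $R>1$ so that all these graphs are defined and satisfy $|v'|\le\frac13$ for $x\ge R-1$. Let $K_p$ be the compact part of $\Sigma_p$ obtained by cutting each end at $x=R$.

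**Gluing.** Let $\sigma>0$ be small and put $\rho=\sigma^{1/4}$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Near each vertex $p=0$, replace $\gamma_0$ by $\sqrt{2\sigma}\,K_p$ together with the graphs of
$$u^\sigma(x)=\chi(x/\rho)\,\sqrt{2\sigma}\,v\big(x/\sqrt{2\sigma}\big)+\big(1-\chi(x/\rho)\big)u_0(x),\qquad R\sqrt{2\sigma}\le x\le\ell .$$
By (4) and Taylor's formula for $u_0$,
$$|\partial_x^j(u^\sigma-mx)|\le Cx^{2-j}\qquad(\rho\le x\le\ell,\quad j=0,1,2).\tag{5}$$

Cut the unbounded branches at a circle of radius $1/\sigma$ about a fixed point. Make each of them straight in a tiny neighbourhood of its new end point, by interpolating with the tangent line in the same way. This keeps the curvature there bounded.

For small $\sigma$ the result is a compact, connected, embedded, regular network. It consists of the pieces $p+\sqrt{2\sigma}K_p$ and one graph of slope at most $\frac13$ for each branch. Its curvature is at most $C/\sqrt\sigma$, and in $B_\rho(p)$ it coincides with $p+\sqrt{2\sigma}\,\Sigma_p$.

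Theorem B therefore applies. Let $\gamma^\sigma_t$ be the flow that starts from this network **at time $t=\sigma$**.

## 4. The a priori estimate

We show that $\gamma_t^\sigma$ exists up to a time $T\le1$ independent of $\sigma$. The constants $C,c>0$ below depend only on $\gamma_0$, the $\Sigma_p$ and the fixed choices in §3. They do not depend on $\sigma$ or $T$. We decrease $T$ finitely many times, and $\sigma<T$ is always small.

Near $p$ we use the rescaled position $Y=(X-p)/\sqrt{2t}$. A dot denotes $2t\,\partial_t$. On rescaled quantities, a prime denotes the derivative with respect to the arclength of $Y$. The rescaled network has curvature $\kappa=\sqrt{2t}\,k$ and normal velocity
$$w:=\dot Y\cdot\nu=\kappa-Y\cdot\nu .$$

*Mark* the boundary points of each piece $p+\sqrt{2\sigma}K_p$, and move them along the flow according to the ordinary differential equation $\dot Y=w\nu$. As long as the marked points do not meet each other, a junction or an end point, they divide $\gamma_t^\sigma$ into *cores*, one for each vertex, and *arcs*, one for each branch.

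Let $t^*\le T$ be maximal such that on $[\sigma,t^*)$ the flow exists, this decomposition persists, and
$$|w|\le t^{1/8}\quad\text{on every core.}\tag{H}$$
Since $w=0$ on the cores at time $\sigma$, we have $t^*>\sigma$. In Steps 1–4 we work on $[\sigma,t^*)$ and improve (H).

### Step 1. The rescaled cores barely move

Parametrize the rescaled core at $p$ by $Y(\cdot,t):K_p\to\mathbb R^2$, with constant speed on each edge of $K_p$ and $Y(\cdot,\sigma)=\mathrm{id}$. Write $\dot Y=w\nu+\mu\tau$. On an edge of rescaled length $L$, constant speed means
$$\mu'=\kappa w+\dot L/L .$$
At a marked point $\mu=0$, and at a junction $\dot Y=\frac23\sum w_i\nu_i$. So (H) gives $|\mu|\le2t^{1/8}$ at both ends of the edge. Integrating along the edge, we get
$$|\dot L|+|\dot Y|\le C\,(1+L\sup|\kappa|)\,t^{1/8}.$$

As long as $|Y-\mathrm{id}|\le1$ and $|L-L(\sigma)|\le1$, we have $|\kappa|\le|Y|+|w|\le C$. Integration against $dt/2t$ then gives
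$$|Y-\mathrm{id}|+|L-L(\sigma)|\le Ct^{1/8}.$$
So for small $T$ these two conditions never fail. The second derivative of the parametrization is bounded because $\kappa$ and $L$ are. By (1),
$$\|Y(\cdot,t)-\mathrm{id}\|_{C^1(K_p)}\le Ct^{1/16},\qquad |\kappa|\le C\ \text{ on the cores}.\tag{6}$$

### Step 2. The arcs are graphs with curvature at most $C/\sqrt t$

On the arc belonging to $b$, measure $\theta$ from the $x$-axis of $b$. Then $|\theta|\le\arctan\frac12$ at time $\sigma$. By (6), the same holds at the marked points if $T$ is small. At a fixed end point $\theta_s=k=0$. Lemma 2, applied to $\pm\theta$, gives $|\theta|\le\arctan\frac12$ on the whole arc.

So the arc is the graph of a function $u(\cdot,t)$ with
$$|u_x|\le\tfrac12,\qquad u_t=\frac{u_{xx}}{1+u_x^2}.\tag{7}$$
Near $p$, its domain begins between $x=(R-1)\sqrt{2t}$ and $x=(R+1)\sqrt{2t}$. We may assume that $(R+1)\sqrt{2T}<\ell/2$.

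To bound the curvature we use a quotient, in the manner of Ecker and Huisken [EH]. Put $g=\cos2\theta\in[\frac35,1]$ and $z=\sqrt t\,k/g$. By (2), $\Box g=4k^2g$, and hence
$$\Box z=\frac{2g_s}{g}\,z_s+\Big(\frac1{2t}-3k^2\Big)z .$$
We have $|z|\le C$ at time $\sigma$ and, by (6), at the ends of the arc. If $|z|$ attains a positive maximum over $[\sigma,t_1]$ anywhere else, the equation forces $tk^2\le\frac16$ there. So $|z|\le C$ throughout.

Every edge of $\gamma^\sigma_t$ contains an edge of a core. Together with (6), this shows that on all of $\gamma_t^\sigma$
$$|k|\le C/\sqrt t,\qquad\text{and every edge has length at least } c\sqrt t .\tag{8}$$

### Step 3. The barrier

Take $p=0$. Let $G_t$ be the core at $p$ together with the adjacent arcs, cut at $x=\ell$. Parametrize $G_t$ by a fixed graph, with parameter $\xi$ on each edge. Write $a\times a'=\det(a,a')$, and consider the space-time $1$-form
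$$\omega=X\times dX+2t\,d\theta .$$
The flow equation says exactly that $\omega$ is closed:
$$d\omega=2\,(X_\xi\times X_t-\theta_\xi)\,d\xi\wedge dt=0 .$$

At time $\sigma$, the component $\omega(\partial_s)=2\sigma k-X\cdot\nu$ vanishes wherever $G_\sigma$ agrees with $\sqrt{2\sigma}\,\Sigma_p$. So we can define a primitive $\alpha$ of $\omega$ as follows, even if the core has loops. At time $\sigma$, set $\alpha=0$ on the core and integrate $\omega$ outward along the arcs. Then integrate $\omega$ in time along the lines $\xi=\text{const}$.

The three edges at a junction have the same $X$ and the same $\theta_t$ there, so $\alpha$ is continuous. From $d\alpha=\omega$ we get
$$\alpha_s=X\times\tau+2tk=2tk-X\cdot\nu,\qquad D_t\alpha=X\times k\nu+2tk_s=\alpha_{ss}.$$
Thus $\Box\alpha=0$. By (3), the outward derivatives of $\alpha$ sum to zero at each junction.

*Initial values.* At time $\sigma$, $\alpha$ vanishes on the core and on the arcs up to $x=\rho$. For $\rho\le x\le\ell$, (5) gives
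$$|\alpha_x|=\Big|xu^\sigma_x-u^\sigma+\frac{2\sigma u^\sigma_{xx}}{1+(u^\sigma_x)^2}\Big|\le C(x^2+\sigma)\le Cx^2 .$$
Hence $|\alpha|\le C|X|^3$ on $G_\sigma$.

*Boundary values.* Along the cut $x=\ell$ we have
$$\omega=d(\ell u+2t\theta)-2\theta\,dt .$$
Both $u$ and $\theta$ are bounded there, by (6) and (7). Hence $|\alpha|\le C$ at the cut points, where $|X|\ge\ell$.

*Comparison.* Let $h=(|X|^2+4t)^{3/2}$. By (2),
$$\Box h=3\,\frac{|X|^2+4t-(X\cdot\tau)^2}{(|X|^2+4t)^{1/2}}\ge0 .$$
The outward derivatives of $h$ sum to zero at each junction, because $\sum\tau_i=0$. Lemma 2, applied to $\pm\alpha-Ch$ with $C$ large, gives
$$|\alpha|\le C\,(|X|^2+4t)^{3/2}\quad\text{on }G_t .\tag{9}$$

### Step 4. Improving (H)

We first check that $|k_s|\le C/t$ on the core at $p$. For $t\ge2\sigma$ this follows from (8) and Lemma 3, with $r$ a small fixed multiple of $\sqrt t$.

For $t<2\sigma$, the ball in Lemma 3 lies in $B_{C\sqrt\sigma}(p)\subset B_\rho(p)$. In $B_\rho(p)$ we extend the flow to times $0<t<\sigma$ by $p+\sqrt{2t}\,\Sigma_p$. The extended flow satisfies (8). It is smooth across $t=\sigma$, because (2) and (3) determine all time derivatives from the time slice. So Lemma 3 applies in this case too.

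Now put $\tilde\alpha=\alpha/2t$. On the core, (6), (9) and the bound on $k_s$ give
$$|\tilde\alpha|\le C\sqrt t,\qquad \tilde\alpha'=w,\qquad |\tilde\alpha''|=|2tk_s+\kappa\,Y\cdot\tau|\le C .$$
The rescaled edges of the core have lengths bounded below, so (1) yields
$$|w|\le Ct^{1/4}\quad\text{on every core.}\tag{10}$$

### Conclusion of the continuity argument

Choose $T$ so small that $CT^{1/8}\le\frac12$ for the constant in (10). Suppose that $t^*<T$.

By (8) and Theorem B, the flow continues smoothly past $t^*$. By Steps 1 and 2, the arcs and the edges of the cores have lengths bounded away from zero, so the decomposition persists past $t^*$. By (10), $|w|\le\frac12t^{1/8}$ on the cores up to time $t^*$, so (H) also persists. This contradicts the maximality of $t^*$.

Hence, for all small $\sigma$, the flow exists on $[\sigma,T)$ and satisfies (6)–(10).

## 5. Proof of Theorem 1

**The limit flow.** By (8) and Lemma 3,
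$$|\partial_s^jk|\le C_j\,t^{-(j+1)/2}\tag{11}$$
for $t\ge2\sigma$, at distance at least $1$ from the end points. The end points go to infinity as $\sigma\to0$.

Parametrize the edges that stay bounded with constant speed, and the others by arclength from their junction. If there is no junction, start the parametrization at a marked point. By (2), (3) and (11), all space and time derivatives of these parametrizations are locally bounded for $t>0$.

By Arzelà–Ascoli, along a sequence $\sigma\to0$ the flows converge smoothly on compact sets to a flow $(\gamma_t)_{0<t<T}$ of connected regular networks, so far only immersed. The marked points and the functions $\alpha$ converge too. So $\gamma_t$ consists of cores and arcs and satisfies (6)–(11). This proves statement 1.

On the arcs, $|u_t|\le C/\sqrt t$. At each interior point of $I_b$, the approximate initial data equal $u_0$ once $\sigma$ is small. Integrating in time, we find that the arcs of $\gamma_t$ satisfy
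$$|u(x,t)-u_0(x)|\le C\sqrt t.\tag{12}$$
Within $(R+1)\sqrt{2t}$ of an end of $I_b$ no integration is needed: there (12) follows from (6) and the slope bounds.

**The blow-up at a vertex.** By (6) and (12), for small $t$ the only parts of $\gamma_t$ near $p$ are the core at $p$ and the adjacent arcs. Fix $M$. On these parts, (9), (11) and the interpolation of Step 4 give $|w|\le C_Mt^{1/4}$ where $|Y|\le M$.

The rescaled core tends to $K_p$ in $C^1$, by (6). Starting from its marked points, the rescaled arcs solve the ordinary differential equation $\kappa=Y\cdot\nu+w$. By continuous dependence, they tend locally in $C^1$ to the ends of $\Sigma_p$. By (11) the convergence is smooth. This proves statement 3, including at the added vertices.

**A comparison estimate.** Let $u$ and $\bar u$ solve the equation in (7) on $[x_0-\delta,x_0+\delta]\times(0,t_0]$. Suppose that both are continuous up to $t=0$ and that $|\bar u_{xx}|\le\Lambda/\sqrt t$. Then $f=u-\bar u$ solves
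$$f_t=Af_{xx}+Bf_x,\qquad 0<A\le1,\qquad |B|\le\Lambda/\sqrt t.\tag{13}$$
The function
$$\exp\big(t/t_0+2\Lambda\sqrt{t/t_0}\big)\,\cosh\big((x-x_0)/\sqrt{t_0}\big)$$
is a supersolution of (13). It is at least $\frac12e^{\delta/\sqrt{t_0}}$ at $x=x_0\pm\delta$. The maximum principle therefore gives
$$|f(x_0,t_0)|\le\sup|f(\cdot,0)|+C_\Lambda\,e^{-\delta/\sqrt{t_0}}\sup|f| .\tag{14}$$

**The unbounded ends.** On an unbounded arc, $u$ is bounded by (12). Apply (14) with $\bar u=0$ and $\delta=x_0/2$. This shows that $u(x,t)\to0$ as $x\to\infty$, uniformly in $t$. So the ends of $\gamma_t$ have the same asymptotes as those of $\gamma_0$.

**Convergence to $\gamma_0$.** Take a point of $\gamma_0$ that is not one of the original vertices. Near it, for small $t$, $\gamma_t$ is a single graph $u$ of bounded slope that converges uniformly to $\gamma_0$. This follows from (6), (7) and (12). At an added vertex we take the graph over the tangent line: the rescaled core is $C^1$-close to a segment in that direction, and the two arcs make angles of at most $\arctan\frac12+\arctan\frac14<\frac\pi4$ with it.

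Let $\bar u$ be a solution that is smooth up to $t=0$ and has the same initial values near the point. To obtain one, flow any smooth embedded closed curve containing this piece of $\gamma_0$. By (14), $|u-\bar u|\le Ce^{-c/\sqrt t}$ on a smaller interval. By (11), each derivative of $u-\bar u$ grows at most like a power of $1/t$. Repeated use of (1) shows that all derivatives of $u-\bar u$ tend to zero as $t\searrow0$.

This is the smooth convergence in statement 2. For small $r$, the length of $\gamma_t\cap B_r(p)$ is at most $C(r+\sqrt t)$, by (6) and (7). Varifold convergence follows.

**Embeddedness.** Distinct branches $b,b'$ meet only in $S$, and there they have distinct unit tangents. Hence, for $P$ in any fixed bounded set,
$$\operatorname{dist}(P,b)+\operatorname{dist}(P,b')\ge c\min\{1,\operatorname{dist}(P,S)\}.\tag{15}$$
This holds for all $P\in\mathbb R^2$ unless $b$ and $b'$ are unbounded and their asymptotes eventually coincide.

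In that exceptional case, both arcs are graphs over a common half-line $x\ge x_0$, and their difference $f$ solves (13). With the right choice of sign, $f>0$ at $t=0$, and $f(x_0,t)>0$ for small $t$. Also $f\to0$ uniformly as $x\to\infty$. The weak maximum principle gives $f\ge0$, and the strong one gives $f>0$. So for small $t$ these two arcs can meet only in a fixed bounded set, where (15) applies.

Each arc is a graph, so a double point of $\gamma_t$ lies on a core or on two different arcs. By (6), (12) and (15), for small $t$ it therefore lies within $C\sqrt t$ of some $p\in S$. But in that region $(\gamma_t-p)/\sqrt{2t}$ converges in $C^1$ to the embedded network $\Sigma_p$, so it has no double points for small $t$.

After decreasing $T$ once more, every $\gamma_t$ is embedded. This completes the proof of Theorem 1. ∎
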